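\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem*{theorem*}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bits}{\{0,1\}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\ord}{ord}

\title{A Short Proof of Quasipolynomial-time Identity Testing for\\
Read-Once Oblivious Algebraic Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

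\begin{abstract}
We revisit black-box polynomial identity testing for read-once oblivious algebraic branching programs (ABPs) with a known variable order. Forbes and Shpilka~\cite{FS13} proved that this class has explicit hitting sets of quasipolynomial size over every field that is at least polynomially large.

We give a short proof of their theorem, including its exact bounds. We use the recursion of Gurjar, Korwar and Saxena~\cite{GKS17}, whose construction needs zero or large characteristic, and replace their main lemma by a simpler one that holds in every characteristic. Namely, a non-zero sum of $r$ products $g(x)h(y)$ cannot vanish on the curve $x=\prod_{j=1}^r(t-a_j)$, $y=\prod_{j=1}^r(t-a_j)^j$, where the $a_j$ are distinct, because the minimum of $r$ linear functions has fewer than $r$ corners. No rank extractor, hashing or basis isolation is needed.

The same proof gives hitting sets of polynomial size for programs of constant width, with no assumption on the characteristic.
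\end{abstract}

\section{Introduction}

Suppose that a polynomial $f$ over a field $\F$ is described by a small algebraic computation. Polynomial identity testing (PIT) is the task of deciding whether all coefficients of $f$ are zero. Evaluating $f$ at a random point of a large grid settles this with high probability~\cite{Sch80,Zip79}, and the challenge is to do without the randomness. A deterministic test is \emph{white-box} if it may inspect the computation, and \emph{black-box} if it may only evaluate $f$.

For read-once oblivious algebraic branching programs, Raz and Shpilka~\cite{RS05} found a white-box test running in polynomial time, and Forbes and Shpilka~\cite{FS13} found the first black-box test running in quasipolynomial time. The latter proof follows the linear span of a matrix product through a recursion. At each level a seeded rank extractor selects a few points that preserve the span, and a curve is interpolated through these points.

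The purpose of this paper is to derive the theorem of \cite{FS13} from a more basic fact: a sum of polynomials is non-zero if, at some point, one summand vanishes to lower order than all the others. Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the results. Section~\ref{sec:related} compares our argument with earlier ones, and Section~\ref{sec:overview} sketches it. The whole proof is in Section~\ref{sec:main}.

\subsection{The model}\label{sec:model}

\begin{definition}[Read-Once Oblivious ABP]
A \textbf{read-once oblivious ABP} of depth $D$ and width $r$ in the variables $x_1,\ldots,x_D$ is a simple directed graph whose vertices lie in levels $0,\ldots,D$, with at most $r$ vertices in each level. Level $0$ consists of a source and level $D$ of a sink. Each edge goes from some level $i-1$ to level $i$, and is labeled by a polynomial in $\F[x_i]$. The ABP computes the sum, over all source-sink paths, of the product of the labels on the path.
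\end{definition}

We write $\cC(D,n,r)$ for the set of polynomials computed by such ABPs with all labels of degree $<n$. As in \cite{FS13}, the order of the variables is fixed in advance.

\subsection{Our results}\label{sec:results}

\begin{definition}[Hitting Set]
A list $\cH$ of points of $\F^D$ is a \textbf{hitting set} for a class $\cC$ if every non-zero $f\in\cC$ is non-zero at some point of $\cH$. It is \textbf{$T$-explicit} if each point can be computed from its index in time $T$.
\end{definition}

The main theorem of \cite{FS13} says that if $|\F|\ge(2Dnr^3)^2$, then $\cC(D,n,r)$ has a $\poly(D,n,r)$-explicit hitting set of size at most $(2Dn^2r^4)^{\lceil\lg D\rceil+1}$. We recover exactly this statement (Corollary~\ref{cor:FS}) from the following stronger one.

\begin{theorem*}[Theorem~\ref{thm:main}, PIT for read-once oblivious ABPs]
Let $D\ge2$, and let $\F$ be a field of any characteristic with $|\F|\ge D^2nr^2$. Then $\cC(D,n,r)$ has a $\poly(D,n,r)$-explicit hitting set of size at most $D^4n^3r^{4\lceil\lg D\rceil}$.
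\end{theorem*}

In characteristic zero the points are integral and are computed with polynomially many bit operations, a requirement that \cite{FS13} also emphasize.

For constant width the size is $\poly(D,n)$ (Corollary~\ref{cor:small}), whereas \cite{FS13} obtain $\poly(D,n)^{O(\lg D/\lg\lg D)}$ by a separate argument. To our knowledge, a polynomial bound was previously known only in zero or large characteristic~\cite{GKS17}; see also \cite[Theorem~5.10]{KST26}.

Section~\ref{sec:monomial} is independent of the rest. It records a variant of the argument that treats all fields at once and proves the asymptotic form of the theorem of \cite{FS13}, with larger constants, in half a page.

\subsection{Related work}\label{sec:related}

\paragraph{Merging Variables Along a Curve:} The closest work is that of Gurjar, Korwar and Saxena~\cite{GKS17}. They show that a non-zero sum of $r$ products $g(x)h(y)$ survives the substitution $(x,y)\leftarrow(t^r,t^r+t^{r-1})$, and they apply this to adjacent pairs of variables for $\lg D$ rounds. Our Construction~\ref{con:gen} and Lemma~\ref{lem:gen} are their recursion with a different curve. The pairing pattern goes back to \cite{FS13} and to the boolean generators of \cite{Nis92,INW94}.

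Their bivariate lemma has two steps. The outermost non-zero diagonal of the coefficient matrix is shown to be sparse, a phenomenon also used in \cite{FS12}, and then a matrix of binomial coefficients is shown to be non-singular. Because of the second step, their theorem needs characteristic zero or at least about $Dnr^{\lg D}$, and they show that their curve fails in characteristic $2$. Thus their hitting set, although smaller than ours where it applies, does not give the theorem of \cite{FS13}. Our Lemma~\ref{lem:two} replaces both steps by one comparison of multiplicities.

\paragraph{Basis Isolation:} Agrawal, Gurjar, Korwar and Saxena~\cite{AGKS15} obtain size $\poly(D,n,r)^{\lg D}$ in every characteristic, even for an unknown variable order; see also Guo and Gurjar~\cite{GG20}. Theirs is the simplest earlier proof we know of that covers every characteristic. It hashes monomials modulo small primes, selects greedy bases of matrix coefficients over $\lg D$ rounds, and shows that an isolated basis yields an isolated monomial. In the proof of Section~\ref{sec:main} the recursion makes no choices and keeps track of no bases or spans.

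\paragraph{Non-commutative ABPs:} Hitting sets of polynomial size have recently been found for non-commutative formulas and ABPs~\cite{OAI26,BLM26,Lu26}. They improve on one of the applications in \cite{FS13}. Their points are tuples of matrices, while the theorem considered here asks for points of $\F^D$.

\paragraph{Classical Tools:} Lemma~\ref{lem:two} is a Newton polygon argument. It is well known that the zeros and poles of a parametrization determine the edges of the Newton polygon of a plane curve; see D'Andrea and Sombra~\cite{DS10}. Simulating a point over an extension field by a low-degree curve over the base field is also standard (see, e.g., Bshouty~\cite{Bsh14}), as are reduction modulo a prime and the inverse Kronecker substitution used in Section~\ref{sec:monomial}.

\subsection{Proof overview}\label{sec:overview}

Cutting the ABP between two adjacent variables $x$ and $y$ writes $f$ as a sum of $r$ products $g_i(x)h_i(y)$, where the other variables are treated as scalars. Say that $g_i$ and $h_i$ vanish at zero to orders $c_i$ and $e_i$. Gaussian elimination makes the $e_i$ distinct. If a curve passes through the origin with $y$ of the order of $x^j$, then along it the $i$-th product vanishes to order $c_i+je_i$. The sum can be zero only if the least of these orders is attained twice, and this happens for fewer than $r$ values of $j$. We therefore take one curve that passes through the origin $r$ times, once for each $j=1,\ldots,r$.

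Substituting this curve merges $x$ and $y$ into one variable, keeps $f$ non-zero, and does not increase the width. After $\lg D$ rounds we have a non-zero univariate polynomial of degree $Dn\cdot r^{O(\lg D)}$, and it remains to try that many values. If the field has too few elements, we compute modulo a polynomial. In characteristic zero, we compute modulo an integer to keep the numbers short.

\section{Notation}\label{sec:notation}

Let $[r]=\{1,\ldots,r\}$, and let $\lg$ be the logarithm to base $2$. A list of $2^d$ variables will often be indexed by $\bits^d$ in lexicographic order, so that $x_{b0}$ and $x_{b1}$ are adjacent for each $b\in\bits^{d-1}$. For a non-zero univariate polynomial $g$, we write $\ord_a g\ge0$ for the multiplicity of $a$ as a root of $g$.

Running times count bit operations and operations in $\F$. We assume that $\F$ comes with a list of distinct elements (all of them, if $\F$ is finite) whose $\tau$-th entry can be produced in time $\poly(\lg\tau)$. This holds for the usual representations of $\Q$, of finite fields, and of their extensions.

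\section{Hitting Set for Read-Once Oblivious ABPs}\label{sec:main}

We use only one property of the model, which is due to Nisan~\cite{Nis91}. Say that $f\in\F[x_1,\ldots,x_D]$ has \textbf{cut rank $\le r$} if for every $1\le k<D$ it can be written as
\begin{equation}\label{eq:cut}
f=\sum_{i\in[r]}g_i(x_1,\ldots,x_k)\,h_i(x_{k+1},\ldots,x_D).
\end{equation}
Arrange the coefficients of $f$ in a matrix, with rows indexed by monomials in $x_1,\ldots,x_k$ and columns by monomials in the other variables. Then \eqref{eq:cut} says precisely that this \emph{coefficient matrix} has rank $\le r$.

\begin{lemma}\label{lem:cut}
Every $f\in\cC(D,n,r)$ has cut rank $\le r$ and total degree $<Dn$.
\end{lemma}
\begin{proof}
Grouping the source-sink paths by their vertex in level $k$ gives \eqref{eq:cut}. Each path has $D$ labels, each of degree $<n$.
\end{proof}

\subsection{Merging Two Variables}

Fix distinct elements $a_1,\ldots,a_r\in\F$, and put
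\[
\varphi_0(t):=\prod_{j\in[r]}(t-a_j),\qquad\qquad
\varphi_1(t):=\prod_{j\in[r]}(t-a_j)^j .
\]

\begin{lemma}\label{lem:two}
Let $\K\supseteq\F$ be a field, and let $f=\sum_{i\in[r]}g_i(x)h_i(y)\in\K[x,y]$ be non-zero. Then $f(\varphi_0(t),\varphi_1(t))\ne0$.
\end{lemma}
\begin{proof}
By Gaussian elimination, the span of the $h_i$ has a basis whose members have distinct orders at $0$. Rewriting $f$ in this basis and dropping zero terms, we may assume that $f=\sum_{i\in[s]}g_ih_i$, where $1\le s\le r$, all $g_i$ and $h_i$ are non-zero, and the numbers $e_i:=\ord_0h_i$ are distinct. Put $c_i:=\ord_0g_i$. Since $\ord_{a_j}\varphi_0=1$ and $\ord_{a_j}\varphi_1=j$, we have
\[
\ord_{a_j}\bigl(g_i(\varphi_0)\,h_i(\varphi_1)\bigr)=c_i+je_i\qquad\text{for all }i\in[s],\ j\in[r].
\]
The real function $\lambda\mapsto\min_i(c_i+\lambda e_i)$ is concave and piecewise linear, and its slope drops wherever the minimum is attained twice. It has at most $s$ slopes, so there are at most $s-1<r$ such points. Hence for some $j\in[r]$ the minimum is attained only once. At $a_j$, one summand of $f(\varphi_0,\varphi_1)$ then has smaller order than all the others, so the sum is non-zero.
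\end{proof}

\subsection{The Generator and the Hitting Set}

Following \cite{GKS17}, we now merge the variables along a binary tree.

\begin{construction}\label{con:gen}
For $d\ge0$, define a tuple $\cG_d=(\cG_{d,b})_{b\in\bits^d}$ of polynomials in $\F[t]$ by $\cG_0:=(t)$ and
\[
\cG_{d,b0}:=\varphi_0(\cG_{d-1,b}),\qquad\qquad \cG_{d,b1}:=\varphi_1(\cG_{d-1,b}).
\]
\end{construction}

Each coordinate is a composition of $d$ polynomials from $\{\varphi_0,\varphi_1\}$. So it has degree at most $r^{2d}$, and it is computed from $t$ and the $a_j$ by $O(dr^2)$ ring operations.

\begin{lemma}[Preserving non-zeroness]\label{lem:gen}
If $f$ is a non-zero polynomial in $2^d$ variables of cut rank $\le r$, then $f\circ\cG_d\ne0$.
\end{lemma}
\begin{proof}
Substitute $\varphi_0(y)$ and $\varphi_1(y)$ for two adjacent variables, where $y$ is a new variable that takes their place in the order. The result is non-zero: take \eqref{eq:cut} at the cut between the two variables, and apply Lemma~\ref{lem:two} with $\K$ the field of rational functions in the other variables. The result also has cut rank $\le r$, since every remaining cut has both merged variables on the same side, so that \eqref{eq:cut} keeps its form.

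Now induct on $d$, the case $d=0$ being trivial. Substitute $(x_{b0},x_{b1})\leftarrow(\varphi_0(y_b),\varphi_1(y_b))$ for one $b\in\bits^{d-1}$ after another. This gives a non-zero polynomial $f'$ in $2^{d-1}$ variables of cut rank $\le r$, and $f\circ\cG_d=f'\circ\cG_{d-1}\ne0$.
\end{proof}

It remains to choose the evaluation points.

\begin{theorem}[PIT for read-once oblivious ABPs]\label{thm:main}
Let $D\ge2$ and $d=\lceil\lg D\rceil$. If $|\F|\ge D^2nr^2$, then $\cC(D,n,r)$ has a $\poly(D,n,r)$-explicit hitting set of size at most $D^4n^3r^{4d}$. In characteristic zero, the points can be taken to be integral and computable with $\poly(D,n,r)$ bit operations each.
\end{theorem}
\begin{proof}
Put $N:=Dnr^{2d}$, so that the claimed size is $D^2nN^2$. Let $\cG$ consist of the first $D$ coordinates of $\cG_d$. Appending unused variables to a polynomial preserves cut rank $\le r$, so Lemma~\ref{lem:gen} gives the following for $D$-variate $f$, over any field containing the distinct elements $a_j$:
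\begin{equation}\label{eq:key}
\text{if $f\ne0$ has cut rank $\le r$ and degree $<Dn$, then $f\circ\cG\neq0$ and $\deg(f\circ\cG)<N$.}
\end{equation}
Let $f\in\cC(D,n,r)$ be non-zero. By Lemma~\ref{lem:cut}, \eqref{eq:key} applies to $f$.

\medskip\noindent
\underline{$|\F|\ge N$:} The points $\cG(\tau)$, for any $N$ distinct values $\tau\in\F$, form a hitting set with the required explicitness.

\medskip\noindent
\underline{$|\F|=q<N$:} Let $m$ be least with $q^m\ge N$. Then $q^m<N^2$, and $m\le d\le D$ because $q^d\ge N$. Fix $S\subseteq\F$ of size $D^2n$, and take the points
\[
(\cG\bmod h)(\alpha),\qquad h\in\F[t]\text{ monic of degree }m,\quad\alpha\in S,
\]
where the remainder is taken in each coordinate. There are fewer than $D^2nN^2$ of them, and each is computed in polynomial time by working in $\F[t]/(h)$.

By \eqref{eq:key} there is $\theta\in\F_{q^m}$ with $f(\cG(\theta))\ne0$. It is a root of some monic $h\in\F[t]$ of degree $m$, and then $(\cG\bmod h)(\theta)=\cG(\theta)$. So the polynomial $f\circ(\cG\bmod h)$ is non-zero. Its degree is less than $Dnm\le|S|$, so it is non-zero at some $\alpha\in S$.

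\medskip\noindent
\underline{Bit complexity in characteristic zero:} The two cases above prove the first assertion. For the second, choose $a_j=j$, so that $\cG$ has integer coefficients, and take the $N^2$ integer points
\[
\cG(\tau)\bmod\ell,\qquad\tau\in[N],\quad N<\ell\le2N .
\]
Each is computed with polynomially many bit operations by working in $\Z/\ell\Z$.

We use two textbook facts: there is a prime $p$ with $N<p\le2N$ (Bertrand's postulate), and the $p$-adic valuation of $\Q$ extends to a valuation of any field $\F\supseteq\Q$ \cite[Chapter~XII, \S4]{Lang02}. Divide $f$ by a coefficient of least valuation. It then reduces to a non-zero polynomial $\bar f$ over the residue field, which has characteristic $p$. Vanishing minors of the coefficient matrices still vanish after reduction, so $\bar f$ has cut rank $\le r$. The integers $1,\ldots,N$, which include the $a_j$, are distinct modulo $p$. So \eqref{eq:key}, over the residue field, gives $\bar f(\cG(\tau))\ne0$ for some $\tau\in[N]$. This value is the residue of $f(\cG(\tau)\bmod p)$, which is therefore non-zero.
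\end{proof}

\begin{corollary}[Main theorem of \cite{FS13}]\label{cor:FS}
If $|\F|\ge(2Dnr^3)^2$, then $\cC(D,n,r)$ has a $\poly(D,n,r)$-explicit hitting set of size at most $(2Dn^2r^4)^{\lceil\lg D\rceil+1}$.
\end{corollary}
\begin{proof}
For $D=1$, take any $n$ distinct points. For $D\ge2$, apply Theorem~\ref{thm:main}. We have $n^3r^{4d}\le(n^2r^4)^{d+1}$, and $D^4\le2D^{d+2}\le(2D)^{d+1}$ because either $d\ge2$ or $D=2$.
\end{proof}

\subsection{Small width}

The same hitting set is of polynomial size when the width is bounded.

\begin{corollary}[PIT for constant width]\label{cor:small}
Let $r=O(1)$, and let $\F$ be a field of any characteristic with $|\F|\ge D^2nr^2$. Then $\cC(D,n,r)$ has a $\poly(D,n)$-explicit hitting set of size $\poly(D,n)$.
\end{corollary}
\begin{proof}
The case $D=1$ is trivial. Otherwise use Theorem~\ref{thm:main} and $r^{4d}\le(2D)^{4\lg r}$.
\end{proof}

\section{A Monomial Variant}\label{sec:monomial}

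The curve of Lemma~\ref{lem:two} imitates the substitutions $y\leftarrow x^j$ for several $j$ at once. One can instead try these substitutions one at a time. The constants get worse, but no case distinction on the field is needed, and only polynomially many elements of $\F$ have to be listed.

\begin{theorem}\label{thm:monomial}
Let $d=\lceil\lg D\rceil$ and $B=Dr^8$. If $|\F|\ge DnB$, then $\cC(D,n,r)$ has a $\poly(D,n,r)$-explicit hitting set of size at most $B^d(DnB)^{d+1}$.
\end{theorem}
\begin{proof}
Let $f\in\cC(D,n,r)$ be non-zero, and pad its ABP to depth $2^d$ with edges labeled $1$.

\medskip\noindent
\underline{Halving the depth:} The labels of one layer span a space of dimension $\le r^2$. For each layer, choose a basis of this space whose members have distinct degrees. Then $f$ is a non-trivial linear combination of products of basis elements, one from each layer.

Substitute $(x_{b0},x_{b1})\leftarrow(y_b,y_b^{\,j})$ for all $b\in\bits^{d-1}$, with a common $j\in[B]$. Basis elements $g(x_{b0})$ and $h(x_{b1})$ of degrees $c$ and $e$ give a product of degree $c+je$ in $y_b$. Two different pairs $(c,e)$ and $(c',e')$ give the same degree for at most one $j$. So each $b$ rules out at most $r^8$ values of $j$, and as $2^{d-1}<D$, some $j\in[B]$ remains. For this $j$ and each $b$, the products $g(y_b)h(y_b^{\,j})$ have distinct degrees and hence are linearly independent. The $y_b$ are different variables, so the products over all $b$ are linearly independent too, and $f$ stays non-zero. Multiplying out each pair of layers gives a read-once oblivious ABP of width $r$ and half the depth that computes the result.

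\medskip\noindent
\underline{Lowering the degree:} The step above did not use a bound on the degrees of the labels, so we can apply it $d$ times. This gives $(j_1,\ldots,j_d)\in[B]^d$ such that $f$ stays non-zero under
\[
x_b\leftarrow t^{w_b},\qquad w_b:=j_1^{b_1}\cdots j_d^{b_d}\le B^d .
\]
Write $w_b=\sum_{k=0}^dw_{b,k}B^k$ in base $B$, and substitute $x_b\leftarrow\prod_{k=0}^dt_k^{w_{b,k}}$ instead. The result is non-zero, since $t_k\leftarrow t^{B^k}$ recovers the previous substitution. Its individual degrees are less than $DnB$, so it is non-zero somewhere on $S^{d+1}$, for any fixed $S\subseteq\F$ of size $DnB$. Ranging over $(j_1,\ldots,j_d)\in[B]^d$ and $(t_0,\ldots,t_d)\in S^{d+1}$ gives the hitting set. Each coordinate is a product of fewer than $(d+1)B$ elements of $S$, so it is computed in polynomial time. In characteristic zero, taking $S=[DnB]$ makes the number of bit operations polynomial as well.
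\end{proof}

\section{Discussion}

Both arguments merge variables that are adjacent in the ABP, and so, unlike \cite{AGKS15}, they need to know the variable order. It would be interesting to find a proof of comparable length for an unknown order.

The degree of $\cG_d$ is quasipolynomial because each round loses a factor of $\poly(r)$ and merges only two variables at a time. An explicit curve of degree $\poly(k,r)$ that merges $k$ adjacent variables at once would give hitting sets of polynomial size for every width. We do not know how to construct one.

\begin{thebibliography}{AGKS15}

\bibitem[AGKS15]{AGKS15}
M.~Agrawal, R.~Gurjar, A.~Korwar, and N.~Saxena.
Hitting-sets for ROABP and sum of set-multilinear circuits.
\emph{SIAM J. Comput.}, 44(3):669--697, 2015. arXiv:1406.7535.

\bibitem[BLM$^+$26]{BLM26}
S.~Bhardwaj, F.~Lakhani, P.~Mukhopadhyay, R.~Saptharishi, P.~Shastri, and A.~K. Sinhababu.
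Hitting sets from derivations: Waring rank and noncommutative ABPs.
arXiv:2609.34436, 2026.

\bibitem[Bsh14]{Bsh14}
N.~H. Bshouty.
Testers and their applications.
In \emph{ITCS}, 2014.

\bibitem[DS10]{DS10}
C.~D'Andrea and M.~Sombra.
The Newton polygon of a rational plane curve.
\emph{Math. Comput. Sci.}, 4, 2010. arXiv:0710.1103.

\bibitem[FS12]{FS12}
M.~A. Forbes and A.~Shpilka.
On identity testing of tensors, low-rank recovery and compressed sensing.
In \emph{STOC}, 2012.

\bibitem[FS13]{FS13}
M.~A. Forbes and A.~Shpilka.
Quasipolynomial-time identity testing of non-commutative and read-once oblivious algebraic branching programs.
In \emph{FOCS}, 2013. arXiv:1209.2408.

\bibitem[GG20]{GG20}
Z.~Guo and R.~Gurjar.
Improved explicit hitting-sets for ROABPs.
In \emph{APPROX/RANDOM}, 2020.

\bibitem[GKS17]{GKS17}
R.~Gurjar, A.~Korwar, and N.~Saxena.
Identity testing for constant-width, and any-order, read-once oblivious arithmetic branching programs.
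\emph{Theory of Computing}, 13(2):1--21, 2017. arXiv:1601.08031.

\bibitem[INW94]{INW94}
R.~Impagliazzo, N.~Nisan, and A.~Wigderson.
Pseudorandomness for network algorithms.
In \emph{STOC}, 1994.

\bibitem[KST26]{KST26}
N.~Kaplan, A.~Shpilka, and Y.~Tal.
PIT and reconstruction for sums of powers.
arXiv:2611.07106, 2026.

\bibitem[Lan02]{Lang02}
S.~Lang.
\emph{Algebra}. Springer, revised third edition, 2002.

\bibitem[Lu26]{Lu26}
Z.~Lu.
Explicit matrix hitting points for noncommutative algebraic branching programs.
arXiv:2610.37677, 2026.

\bibitem[Nis91]{Nis91}
N.~Nisan.
Lower bounds for non-commutative computation.
In \emph{STOC}, 1991.

\bibitem[Nis92]{Nis92}
N.~Nisan.
Pseudorandom generators for space-bounded computation.
\emph{Combinatorica}, 12(4):449--461, 1992.

\bibitem[Ope26]{OAI26}
OpenAI.
One rational matrix hitting point for noncommutative formulas; and Uniform matrix hitting points in every positive characteristic.
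Preprints, \texttt{github.com/openai/math}, 2026.

\bibitem[RS05]{RS05}
R.~Raz and A.~Shpilka.
Deterministic polynomial identity testing in non-commutative models.
\emph{Comput. Complexity}, 14(1):1--19, 2005.

\bibitem[Sch80]{Sch80}
J.~T. Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
\emph{J. ACM}, 27(4):701--717, 1980.

\bibitem[Zip79]{Zip79}
R.~Zippel.
Probabilistic algorithms for sparse polynomials.
In \emph{EUROSAM}, 1979.

\end{thebibliography}

\end{document}
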